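\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title[Potential estimates for Monge--Amp\`ere equations]{Potential estimates for Monge--Amp\`ere equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex solutions of $\det D^2u=\det D^2\varphi+\mu$, where $\mu$ is a signed measure and $\varphi$ is a convex function with $0<\lambda\le\det D^2\varphi\le\Lambda$. We bound $u-\varphi$ pointwise by an affine invariant potential of $\mu$, and prove a matching lower bound for perturbations of one sign. When $\varphi$ is of class $C^{2,\alpha}$, the difference of the gradients is bounded by the linear Riesz potential. For $n\ge3$ and $u=\varphi$ on the boundary, we also show that $\|u-\varphi\|_{L^\infty}\le C(n)\lambda^{-1/n}|\mu|(\Omega)^{2/n}$, assuming only that $\det D^2\varphi\ge\lambda$. This removes the logarithmic loss and the upper density bound from the general Alexandrov estimate of Jin, Tu, and Xiong \cite{JTX1}. The sharp order is obtained in the plane as well.
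\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Monge--Amp\`ere equation with measure data
\begin{equation}\label{eq:u}
\det D^2u=\det D^2\varphi+\mu
\end{equation}
in a convex domain $\Omega\subset\R^n$, $n\ge2$. The datum $\mu$ is a locally finite signed measure, and $\varphi$ is a given convex function. In most of our statements,
\begin{equation}\label{eq:phi}
\lambda\le\det D^2\varphi\le\Lambda\quad\text{in }\Omega
\end{equation}
for some constants $0<\lambda\le\Lambda$. No such bounds are imposed on $u$. Its Monge--Amp\`ere measure may vanish on open sets and may have a singular part.

The model case is $\varphi(x)=|x|^2/2$. If $\mu=|B_a|\,\delta_0$, then a solution is
\begin{equation}\label{eq:model}
u(x)=\int_0^{|x|}(r^n+a^n)^{1/n}\,dr.
\end{equation}
Up to an additive constant, $\varphi-u$ behaves like the Newtonian potential of $\mu$ for $|x|\gg a$. Unlike that potential, it stays bounded near the pole.

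Solutions are understood in the sense of Alexandrov. Thus $u$ is convex, $\M u(E)=|\partial u(E)|$ is its Monge--Amp\`ere measure, and \eqref{eq:u} means $\M u=\M\varphi+\mu$. Given $x\in\Omega$, we fix $p\in\partial\varphi(x)$ and denote the sections of $\varphi$ by
$$
S_t(x)=\{y\in\Omega:\ \varphi(y)<\varphi(x)+p\cdot(y-x)+t\}.
$$
Averages over a set $E$ are written $\fint_E$.

For equations of $p$-Laplace type, the dependence of a solution on a measure datum is described by potentials. Kilpel\"ainen and Mal\'y \cite{KM} proved two-sided pointwise bounds for the solution, and Labutin \cite{Lab} found their counterpart for $k$-Hessian equations; see also \cite{TW}. Pointwise bounds for the gradient were obtained in \cite{DM10,DM11,KuM,DZ}. Equation \eqref{eq:u} poses a different question. It concerns the difference of two convex functions, and the linear equation satisfied by this difference is not uniformly elliptic.

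The classical answer is Alexandrov's estimate: if $u=\varphi$ on $\partial\Omega$, then
\begin{equation}\label{eq:alex}
\|u-\varphi\|_{L^\infty(\Omega)}\le\diam(\Omega)\,a,\qquad\text{where }|B_a|=|\mu|(\Omega).
\end{equation}
Jin, Tu, and Xiong \cite[Theorem 1.1]{JTX1} discovered that \eqref{eq:phi} improves the power of $a$. When $B_1\subset\Omega\subset B_n$, they proved that
\begin{equation}\label{eq:jtx}
\|u-\varphi\|_{L^\infty(\Omega)}\le C(n,\lambda,\Lambda)
\begin{cases}
a^2(|\log a|^2+1),&n=2,\\
a^2(|\log a|+1),&n\ge3.
\end{cases}
\end{equation}
The example \eqref{eq:model} has one logarithm less. They removed this logarithm when $\varphi$ extends to a strictly convex solution of \eqref{eq:phi} in a larger domain, with a constant depending on the extension. This leaves open whether the logarithm is needed in general.

For $\varphi\in C^{2,\alpha}$, the same paper finds the best asymptotic constants at interior points. The companion paper \cite{JTX2} treats entire solutions with quadratic $\varphi$ and finite $\mu$. It bounds $|u-\varphi|(x)$ using two numbers, the mass of $\mu$ near $x$ and the total mass. A related large-scale theory for optimal transport, with hypotheses on local quadratic Wasserstein distances, is due to Goldman, Huesmann, and Otto \cite{GHO}. To our knowledge, no estimate of Kilpel\"ainen--Mal\'y type has been proved for \eqref{eq:u}, even in the model case.

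We show that the relevant potential is
\begin{equation}\label{eq:P}
\PP^R(|\mu|)(x)=\inf_{0<t\le R}\Big\{t+\int_t^R\frac{|\mu|(S_s(x))}{s^{n/2}}\,ds\Big\},\qquad 0<R\le\infty.
\end{equation}

\begin{theorem}[Interior pointwise estimates]\label{thm:pt}
Assume \eqref{eq:phi} and let $S_R(x)\subset\subset\Omega$. Let $u\in C(\overline{S_R(x)})$ be a solution to \eqref{eq:u} in $S_R(x)$. Then
\begin{equation}\label{eq:upper}
|u(x)-\varphi(x)|\le C\,\PP^R(|\mu|)(x)+C\fint_{S_R(x)}|u-\varphi|\,dy.
\end{equation}
Suppose in addition that in $S_R(x)$ either $\mu\ge0$ and $u\le\varphi$, or $\mu\le0$ and $u\ge\varphi$. Then
\begin{equation}\label{eq:lower}
|u(x)-\varphi(x)|\ge C^{-1}\,\PP^{R/4}(|\mu|)(x).
\end{equation}
In both estimates $C=C(n,\lambda,\Lambda)$.
\end{theorem}

\begin{remark}
In the model case, the integral in \eqref{eq:P} with $t=0$ is a multiple of the truncated Newtonian potential of $|\mu|$. For general $\varphi$, its kernel has the size of the Green function of the linearized Monge--Amp\`ere operator \cite{Le16}. By \eqref{eq:model}, the lower bound would be false without the infimum over $t$.
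\end{remark}

In the whole space the two bounds match exactly, and they decide solvability.

\begin{corollary}[Entire solutions]\label{cor:entire}
Let $n\ge3$, let $\varphi$ satisfy \eqref{eq:phi} in $\R^n$, and let $\mu\ge0$ be locally finite. Then \eqref{eq:u} has an entire solution $u\le\varphi$ if and only if
$$
\int_1^\infty\mu(S_s(0))\,s^{-n/2}\,ds<\infty.
$$
In that case there is a largest such solution. With $C=C(n,\lambda,\Lambda)$, it satisfies
$$
C^{-1}\PP^\infty(\mu)\le\varphi-u\le C\,\PP^\infty(\mu)\quad\text{in }\R^n.
$$
\end{corollary}

When $\varphi$ is more regular, we can estimate the gradient as well.

\begin{theorem}[Interior pointwise gradient estimate]\label{thm:grad}
Let $R\in(0,1]$, $\alpha\in(0,1)$, and $K\ge1$. Assume that $K^{-1}I\le D^2\varphi\le KI$ in $B_R(x)$ and $[D^2\varphi]_{C^\alpha(B_R(x))}\le K$. Let $u\in C(\overline{B_R(x)})$ be a solution to \eqref{eq:u} in $B_R(x)$. Then every $\xi\in\partial u(x)$ satisfies
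\begin{equation}\label{eq:grad}
|\xi-\nabla\varphi(x)|\le C\inf_{0<r\le R}\Big\{r+\int_r^R\frac{|\mu|(B_s(x))}{s^{n-1}}\frac{ds}{s}\Big\}+\frac CR\fint_{B_R(x)}|u-\varphi|\,dy,
\end{equation}
where $C=C(n,K,\alpha)$.
\end{theorem}

The infimum in \eqref{eq:grad} is at most the truncated Riesz potential $\mathbf I_1^R(|\mu|)(x)$, which corresponds to $r=0$. The theorem requires no smallness of $\mu$ and no strict convexity of $u$.

Our global result shows that the extra logarithm in \eqref{eq:jtx} is never needed. It uses only the lower bound in \eqref{eq:phi}.

\begin{theorem}[Global Alexandrov estimate of sharp order]\label{thm:global}
Let $\Omega$ be a bounded convex domain, and let $u,\varphi\in C(\overline\Omega)$ be convex with $u=\varphi$ on $\partial\Omega$. Assume that $\M\varphi\ge\lambda>0$ and that $\mu=\M u-\M\varphi$ satisfies $0<|\mu|(\Omega)<\infty$. If $n\ge3$, then
\begin{align}
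\|u-\varphi\|_{L^\infty(\Omega)}&\le C(n)\,\lambda^{-\frac1n}\,|\mu|(\Omega)^{\frac2n},\label{eq:glob3}\\
\|u-\varphi\|_{L^{\frac n{n-2},\infty}(\Omega)}&\le C(n)\,\lambda^{\frac1n-1}\,|\mu|(\Omega).\label{eq:weak}
\end{align}
If $n=2$, then with an absolute constant $C$,
\begin{equation}\label{eq:glob2}
\|u-\varphi\|_{L^\infty(\Omega)}\le C\lambda^{-\frac12}|\mu|(\Omega)\log\Big(2+\frac{\lambda|\Omega|}{|\mu|(\Omega)}\Big).
\end{equation}
\end{theorem}

\begin{remark}
For small mass, the orders in \eqref{eq:glob3} and \eqref{eq:glob2} are attained in a ball by \eqref{eq:model} plus a constant. The function $\varphi$ need not be strictly convex, $\M\varphi$ need not be doubling or absolutely continuous, and the constants in \eqref{eq:glob3} and \eqref{eq:weak} do not depend on $\Omega$. We do not identify the best constants.
\end{remark}

For data with a density, we get linear stability in the same range of exponents as for the Poisson equation. The Alexandrov--Bakelman--Pucci estimate would require $q\ge n$.

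\begin{corollary}[Lipschitz stability]\label{cor:Lq}
In the setting of Theorem \ref{thm:global}, let $\mu=f\,dx$ with $f\in L^q(\Omega)$ and $q>n/2$. Then
$$
\|u-\varphi\|_{L^\infty(\Omega)}\le C(n,q)\,\lambda^{\frac1n-1}|\Omega|^{\frac2n-\frac1q}\|f\|_{L^q(\Omega)}.
$$
\end{corollary}

The main obstacle to a potential estimate is that $\|u-\varphi\|_{L^\infty}$ is not linear in the mass. Summing \eqref{eq:alex} or \eqref{eq:glob3} over scales gives a potential with the wrong power. We therefore compare solutions in a weaker norm, where the dependence is linear:
\begin{equation}\label{eq:L1}
\int_\Omega|u-\varphi|\,dx\le C(n)\,\lambda^{\frac1n-1}|\Omega|^{\frac2n}\,|\mu|(\Omega).
\end{equation}
We then prove an oscillation estimate for the case $\mu=0$ with the same weak norm on its right-hand side, and iterate over the sections of $\varphi$. This scheme is that of Duzaar and Mingione \cite{DM10,DM11}; see Dong and Zhu \cite{DZ} for the lowering of the exponent in the oscillation estimate to match the comparison estimate. For the lower bound we combine a Harnack inequality on annuli with a flux identity, as in \cite{TW} and \cite{JTX1}.

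Both \eqref{eq:L1} and Theorem \ref{thm:global} come from a Faber--Krahn inequality for the linearized operator. Sobolev inequalities for this operator were proved by Tian and Wang \cite{TiW} and Maldonado \cite{Mal} under doubling-type assumptions on $\M\varphi$. We measure sets by $\M\varphi$ and use an Alexandrov--Bakelman--Pucci argument in the spirit of \cite{Cab,Le18}. The argument needs only a lower bound on the volume of the approximate subdifferentials of $\varphi$, and this bound follows from $\M\varphi\ge\lambda$ alone.

Section \ref{sec:comp} contains the Faber--Krahn inequality and the comparison estimate, and Section \ref{sec:osc} the oscillation estimate. Theorem \ref{thm:pt} and Corollary \ref{cor:entire} are proved in Section \ref{sec:pt}, and Theorem \ref{thm:grad} in Section \ref{sec:grad}. The global results are proved in Section \ref{sec:glob}, which depends only on Section \ref{sec:comp}.

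\section{A comparison estimate}\label{sec:comp}

We use the following standard facts about convex functions on a bounded convex domain $D$; see \cite{Fig,Gut,LeB}. The operator $\M$ is weakly continuous under locally uniform convergence. If $\M u\ge\M v$ in $D$ and $u\le v$ on $\partial D$, then $u\le v$ in $D$. The Dirichlet problem with a finite nonnegative measure is uniquely solvable for affine boundary data, and for continuous boundary data when $D$ is strictly convex. Finally, if $\psi=0$ on $\partial D$, then
\begin{equation}\label{eq:amp}
|\psi(z)|^n\le C(n)\min\big\{|D|,\ \diam(D)^{n-1}\dist(z,\partial D)\big\}\,\M\psi(D).
\end{equation}

For smooth convex $\psi$ we write $L_\psi w=\tr(\cof(D^2\psi)D^2w)$. The matrix $\cof D^2\psi$ is symmetric and divergence free. For smooth convex $u$ and $\varphi$,
\begin{equation}\label{eq:A}
\begin{gathered}
\det D^2u-\det D^2\varphi=\tr\big(AD^2(u-\varphi)\big)=\operatorname{div}\big(A\nabla(u-\varphi)\big),\\
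A=\int_0^1\cof\big((1-\tau)D^2\varphi+\tau D^2u\big)\,d\tau\ge\frac1n\cof D^2\varphi.
\end{gathered}
\end{equation}
The inequality holds because $\cof$ is monotone on nonnegative matrices. Indeed, for a unit vector $e$, the number $\cof(X)e\cdot e$ is the determinant of the form $X$ restricted to $e^\perp$.

Throughout this section, $C$ depends only on $n$.

\begin{lemma}\label{lem:P}
Let $\psi\in C(\overline D)$ be convex with $\M\psi\ge1$. For $z\in D$ and $t>0$, set
$$
P=\{p\in\R^n:\ \psi(y)\ge\psi(z)+p\cdot(y-z)-t\ \text{ for all }y\in\overline D\}.
$$
Then
\begin{equation}\label{eq:Pvol}
t^n\le C|P|\min\{|P|,|D|\}.
\end{equation}
Moreover, if $g\in C(\overline D)$, $p\in P$, and $y$ is a minimum point of $\psi(y)-g(y)-p\cdot y$ in $\overline D$, then $g(y)\ge g(z)-t$.
\end{lemma}

\begin{proof}
We may assume $z=0$ and $\psi\ge0=\psi(0)$. Let $S=\{y\in D:\psi(y)<t\}$. By John's lemma, after a volume preserving linear change of variables we have $B_r(y_0)\subset S\subset B_{nr}(y_0)$. This change does not affect $|P|$.

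Since $0\le\psi\le t$ in $B_r(y_0)$, all subgradients of $\psi$ in $B_{r/2}(y_0)$ have length at most $2t/r$. As $\M\psi\ge1$, this gives $r/2\le2t/r$. Hence
\begin{equation}\label{eq:r}
r^2\le4t\quad\text{and}\quad|B_r|\le|D|.
\end{equation}
Next, $S\subset B_{2nr}(0)$. By convexity, $\psi(y)\ge t|y|/(2nr)$ for $y\in D\setminus S$. Thus $\psi(y)\ge t|y|/(2nr)-t$ in all of $\overline D$, and $P$ contains $B_{t/(2nr)}$. Together with \eqref{eq:r}, this proves \eqref{eq:Pvol}.

For the last assertion, minimality and the definition of $P$ give
$$
g(y)-g(z)\ge\psi(y)-\psi(z)-p\cdot(y-z)\ge-t.\qedhere
$$
\end{proof}

For $V\ge0$ we set
$$
\Theta_D(V)=\big(V\min\{V,|D|\}\big)^{1/n}.
$$

\begin{theorem}[Faber--Krahn inequality]\label{thm:FK}
Let $\psi\in C^\infty(\overline D)$ be convex with $\det D^2\psi\ge1$, and let $m=\M\psi$. Every Lipschitz function $f$ with compact support in $D$ satisfies
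\begin{equation}\label{eq:FK}
\int_Df^2\,dm\le C\,\Theta_D\big(m(\supp f)\big)\int_D\cof(D^2\psi)\nabla f\cdot\nabla f\,dx.
\end{equation}
\end{theorem}

\begin{proof}
Take a smooth open set $U$ with $\supp f\subset U\subset\subset D$, and solve
$$
L_\psi w=-\det D^2\psi\ \text{ in }U,\qquad w=0\ \text{ on }\partial U.
$$
Then $w>0$ in $U$. Extend $w$ by zero, and let $M=\max w=w(z)$.

We apply Lemma \ref{lem:P} with $t=M/2$ and $g=w$. For each $p\in P$, the minimum point $y$ satisfies $w(y)\ge M/2$, so it lies in $U$. At this point,
$$
p=\nabla(\psi-w),\qquad D^2(\psi-w)\ge0,\qquad\tr\big((D^2\psi)^{-1}D^2(\psi-w)\big)=n+1.
$$
By the arithmetic-geometric mean inequality, $\det D^2(\psi-w)\le3\det D^2\psi$ at $y$. The area formula gives $|P|\le3m(U)$. Therefore $M\le C\Theta_D(m(U))$ by \eqref{eq:Pvol}.

Testing the equation for $w$ with $f^2/w$, we obtain
$$
\frac1M\int f^2\,dm\le\int\cof(D^2\psi)\nabla w\cdot\Big(\frac{2f}w\nabla f-\frac{f^2}{w^2}\nabla w\Big)dx\le\int\cof(D^2\psi)\nabla f\cdot\nabla f\,dx.
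$$
It remains to let $U$ shrink to $\supp f$.
\end{proof}

\begin{remark}
For $n\ge3$, the usual truncation argument turns \eqref{eq:FK} into the Sobolev inequality
$$
\|f\|^2_{L^{q}(m)}\le C(n)\int_D\cof(D^2\psi)\nabla f\cdot\nabla f\,dx,\qquad q=\frac{2n}{n-2}.
$$
Indeed, let $a_j=2^{jq}m(\{|f|\ge2^j\})$, and let $e_j$ be the part of the last integral taken over $\{2^j<|f|<2^{j+1}\}$. Applying \eqref{eq:FK} to $\min\{(|f|-2^j)_+,2^j\}$ gives $a_{j+1}\le Ca_j^{2/n}e_j$. Summing over $j\in\mathbb Z$ gives $(\sum a_j)^{1-2/n}\le C\sum e_j$.
\end{remark}

We now test the equation with truncations of $u-\varphi$, as is customary for measure data \cite{BG}. Energy inequalities based on \eqref{eq:A} have been used for stability questions in \cite{Blo,Ber}.

\begin{lemma}\label{lem:level}
Let $u,\varphi\in C(\overline\Omega)$ be convex on a bounded convex domain $\Omega$, with $u=\varphi$ on $\partial\Omega$ and $\M\varphi\ge1$. Let $\mu=\M u-\M\varphi$, let $h$ be either $\varphi-u$ or $u-\varphi$, and set $V(k)=\M\varphi(\{h\ge k\})$. Then for $l>k>0$,
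\begin{equation}\label{eq:level}
(l-k)V(l)\le C\,\Theta_\Omega(V(k))\,|\mu|(\{h>k\}).
\end{equation}
Consequently, with $b=|\mu|(\Omega)$,
\begin{align}
V(k)&\le C|\Omega|^{\frac1{n-1}}(b/k)^{\frac n{n-1}}&&\text{if }n\ge2,\label{eq:V1}\\
V(k)&\le C(b/k)^{\frac n{n-2}}&&\text{if }n\ge3.\label{eq:V2}
\end{align}
\end{lemma}

\begin{proof}
The sets $\{h\ge k\}$ are compact subsets of $\Omega$, so $V$ is finite. Choose a convex domain $D$ with $\{h\ge k/2\}\subset D\subset\subset\Omega$, and let $u_\varepsilon,\varphi_\varepsilon,h_\varepsilon$ be standard mollifications on $\overline D$.

The distributional Hessian of $\varphi$ dominates its pointwise Hessian. The determinant of the latter is the density of the absolutely continuous part of $\M\varphi$ \cite[Section 4]{McC}, and so is at least $1$ almost everywhere. Since $\det^{1/n}$ is concave and monotone on nonnegative matrices, $\det D^2\varphi_\varepsilon\ge1$.

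Let $f=\min\{(h-k)_+,l-k\}$, and define $f_\varepsilon$ in the same way from $h_\varepsilon$. Given $\delta\in(0,k/2)$, we have $\supp f_\varepsilon\subset\{h\ge k-\delta\}$ for small $\varepsilon$. By \eqref{eq:A} and integration by parts,
$$
\int_D\cof(D^2\varphi_\varepsilon)\nabla f_\varepsilon\cdot\nabla f_\varepsilon\,dx\le n\Big|\int_Df_\varepsilon\,d(\M u_\varepsilon-\M\varphi_\varepsilon)\Big|.
$$
Theorem \ref{thm:FK} then yields
$$
\int_Df_\varepsilon^2\,d\M\varphi_\varepsilon\le C\,\Theta_\Omega\big(\M\varphi_\varepsilon(\{h\ge k-\delta\})\big)\Big|\int_Df_\varepsilon\,d(\M u_\varepsilon-\M\varphi_\varepsilon)\Big|.
$$
Here $f_\varepsilon\to f$ uniformly, the measures converge weakly, and the set $\{h\ge k-\delta\}$ is compact. Letting $\varepsilon\to0$ and then $\delta\to0$, we get
$$
\int f^2\,d\M\varphi\le C\,\Theta_\Omega(V(k))\int f\,d|\mu|,
$$
which implies \eqref{eq:level}.

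In particular, $(l-k)V(l)\le HV(k)^\kappa$ holds for $(H,\kappa)=(Cb|\Omega|^{1/n},1/n)$ and for $(H,\kappa)=(Cb,2/n)$. With $k_j=(1+2^{-j})k/2$, this gives
$$
V(k_j)\le2^{j+2}(H/k)V(k_{j+1})^\kappa.
$$
If $\kappa<1$, we iterate and use $V(k_j)\le V(k/2)<\infty$ to obtain $V(k)\le C(H/k)^{1/(1-\kappa)}$. This proves \eqref{eq:V1} and \eqref{eq:V2}.
\end{proof}

\begin{corollary}\label{cor:L1}
The estimate \eqref{eq:L1} holds whenever $\Omega$ is a bounded convex domain, $u,\varphi\in C(\overline\Omega)$ are convex, $u=\varphi$ on $\partial\Omega$, and $\M\varphi\ge\lambda$.
\end{corollary}

\begin{proof}
Dividing $u$ and $\varphi$ by $\lambda^{1/n}$, we may assume $\lambda=1$. Then $|\{h\ge k\}|\le\min\{|\Omega|,V(k)\}$. We integrate in $k$, using the first bound for $k\le b|\Omega|^{2/n-1}$ and \eqref{eq:V1} for larger $k$.
\end{proof}

\section{An oscillation estimate for differences of solutions}\label{sec:osc}

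In this section and the next, $\varphi$ satisfies \eqref{eq:phi}, $S_R(x)\subset\subset\Omega$, and $S_t=S_t(x)$. We subtract one affine function from all the convex functions involved, so that $\varphi\ge0=\varphi(x)$ and $S_t=\{\varphi<t\}$. Constants depend only on $n,\lambda,\Lambda$ unless stated otherwise. Our goal is the following estimate.

\begin{theorem}\label{thm:osc}
Let $t\le R$, and let $v\in C(\overline{S_t})$ be convex with $\M v=\M\varphi$ in $S_t$. There are constants $\gamma\in(0,1)$ and $C$ such that for $0<s\le t/4$,
$$
\osc_{S_s}(v-\varphi)\le C\Big(\frac st\Big)^\gamma\inf_{c\in\R}\fint_{S_t}|v-\varphi-c|\,dy.
$$
\end{theorem}

We need two results from the regularity theory. Both can also be found in \cite{Gut,LeB}.

\smallskip
\noindent(C) \emph{Caffarelli's estimates} \cite{Caf1,Caf2,Caf3}. Let $O$ be convex with $B_r(y)\subset O\subset B_{2n}(y)$. Let $\psi\in C(\overline O)$ be convex with $\lambda\le\M\psi\le\Lambda$, and equal to an affine function $\ell$ on $\partial O$. Then $\psi\in C^1(O)$. For all $z,z'\in O$ at distance at least $\delta$ from $\partial O$,
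\begin{equation}\label{eq:sc}
|\nabla\psi(z)|\le N,\qquad\psi(z')-\psi(z)-\nabla\psi(z)\cdot(z'-z)\ge N^{-1}|z'-z|^\beta,
\end{equation}
where $N$ and $\beta$ depend only on $n,\lambda,\Lambda,r,\delta$, and a bound for $|\nabla\ell|$. If the density of $\M\psi$ is in $C^\alpha$, then $D^2\psi$ satisfies an interior $C^\alpha$ estimate, which depends in addition on $\alpha$ and the $C^\alpha$ norm of the density. If the density is smooth, then $\psi$ is smooth in $O$.

\smallskip
\noindent(H) \emph{The Caffarelli--Guti\'errez Harnack inequality} \cite{CG}. There are $\tau\in(0,1)$ and $C$ with the following property. Let $\psi$ be smooth and convex with $\lambda\le\det D^2\psi\le\Lambda$. If $w\ge0$ solves $L_\psi w=0$ in a compactly contained section of $\psi$ of height $t$, then $\sup w\le C\inf w$ in the concentric section of height $\tau t$.

\smallskip
We also note that for smooth convex $\psi$ on a convex domain $D$, the area formula gives
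\begin{equation}\label{eq:trace}
\int_D\tr\cof D^2\psi\le\int_D\det(I+D^2\psi)\le C(n)\big(\diam D+\sup_D|\nabla\psi|\big)^n.
\end{equation}

A difference of two solutions is a subsolution for one linearized operator and a supersolution for another. We therefore need the two halves of (H) separately. Estimates of this kind are known, and we include a short derivation of the form we use.

\begin{lemma}\label{lem:lin}
Let $\psi\in C^\infty(\overline{B_{4\sigma}})$ be convex and satisfy $\lambda\le\det D^2\psi\le\Lambda$ and \eqref{eq:sc} in $\overline{B_{4\sigma}}$. Let $w\in C^2(\overline{B_{4\sigma}})$. With $C=C(n,\lambda,\Lambda,N,\beta,\sigma)$, the following hold.
\begin{itemize}
\item[(i)] If $L_\psi w\ge0$, then $\sup_{B_{\sigma/2}}w\le C\big(\int_{B_\sigma}w_+^{1/2}\big)^2$.
\item[(ii)] If $L_\psi w\le0$ and $w\ge0$, then $\big(\int_{B_\sigma}w^{1/2}\big)^2\le C\inf_{B_\sigma}w$.
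\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z$ maximize $(\sigma-|z|)^{n\beta}w(z)$ in $\overline{B_\sigma}$. We may assume that the maximum is positive. Put $d=\sigma-|z|$, and define $c_0$ by $(1-c_0)^{n\beta}=1/2$. Then $w\le2w(z)$ in $B_{c_0d}(z)$.

Subtract from $\psi$ its tangent plane at $z$, and let $S=\{\psi<t\}$ with $t=(c_0d)^\beta/(2N)$. By \eqref{eq:sc}, $S\subset\subset B_{c_0d}(z)$. Let $P$ be the set in Lemma \ref{lem:P} for $\psi$, $D=S$, the point $z$, and the parameter $t/8$. It is convex and contains $0$, and $|P|\ge ct^{n/2}$ by scaling. Let $g=tw/(4w(z))$, so that $g(z)=t/4$ and $g\le t/2$ in $\overline S$.

For $p\in\frac12P$, consider $\psi(y)-g(y)-p\cdot(y-z)$ on $\overline S$. Its value at $z$ is $-t/4$. On $\partial S$ we have $2p\cdot(y-z)\le9t/8$, so its value there is at least $-t/16$. Hence the minimum is attained at an interior point $y$. By Lemma \ref{lem:P}, $g(y)\ge t/8$, that is, $w(y)\ge w(z)/2$.

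At $y$ we have $p=\nabla(\psi-g)$ and $D^2(\psi-g)\ge0$. Since $L_\psi g\ge0$, also $\det D^2(\psi-g)\le\det D^2\psi\le\Lambda$ there. By the area formula,
$$
|S\cap\{w\ge w(z)/2\}|\ge\Lambda^{-1}2^{-n}|P|\ge cd^{n\beta/2}.
$$
Thus $(d^{n\beta}w(z))^{1/2}\le C\int_{B_\sigma}w_+^{1/2}$, and (i) follows from the choice of $z$.

(ii) Let $k>0$, and let $g\in C_c^\infty(\{w>k\}\cap B_\sigma)$ with $0\le g\le1$. Solve $L_\psi\zeta=-g$ in $B_{4\sigma}$ with zero boundary data. Since $L_\psi\psi\ge n\lambda$, we have
$$
0\le\zeta\le(\max\psi-\psi)/(n\lambda)\le C_1.
$$
Then $k\zeta\le C_1w$ on $\supp g$ and on $\partial B_{4\sigma}$, and hence everywhere by the maximum principle.

Take $\eta\in C_c^\infty(B_{3\sigma})$ with $\eta=1$ in $B_{2\sigma}$. By \eqref{eq:trace},
$$
\int g=-\int\zeta L_\psi\eta\le C\sup_{B_{3\sigma}\setminus B_{2\sigma}}\zeta.
$$
By \eqref{eq:sc}, a section of small height $t$ centered in $\overline{B_{3\sigma}}$ lies between the concentric balls of radii $t/(2N)$ and $(Nt)^{1/\beta}$. So we may chain (H) in $B_{4\sigma}\setminus\overline{B_\sigma}$. Using also the minimum principle in $B_{2\sigma}$, we get
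$$
\int g\le C\inf_{\partial B_{2\sigma}}\zeta\le C\inf_{B_\sigma}\zeta\le\frac Ck\inf_{B_\sigma}w.
$$
Therefore $|\{w>k\}\cap B_\sigma|\le\min\{|B_\sigma|,Ck^{-1}\inf_{B_\sigma}w\}$. Integration against $k^{-1/2}dk$ gives (ii).
\end{proof}

We next describe the normalization of a section. For $t\le R$, \eqref{eq:amp} and \eqref{eq:r} give
\begin{equation}\label{eq:vol}
C^{-1}t^{n/2}\le|S_t|\le Ct^{n/2}.
\end{equation}
Choose an affine map $T$ with $B_1\subset T^{-1}S_t\subset B_n$, and replace each convex function $\psi$ by $t^{-1}\psi\circ T$. By \eqref{eq:vol}, the bounds \eqref{eq:phi} persist with new constants depending only on $n,\lambda,\Lambda$. The mass $|\mu|(E)$ is multiplied by a factor comparable to $t^{-n/2}$. We then have $t=1$ and $B_1\subset S_1\subset B_n$, and we call this the \emph{normalized setting}.

In this setting $\varphi$ satisfies \eqref{eq:sc} in $\overline{S_{7/8}}$. In particular $\diam S_\theta\le C\theta^{1/\beta}$ for $\theta\le7/8$. For $0<s<s'\le1$, \eqref{eq:amp} gives $\dist(S_s,\partial S_{s'})\ge c(s'-s)^n$. Hence the standard interior bound for convex functions \cite[Section 6.3]{EG} yields
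\begin{equation}\label{eq:cvx}
\|\psi\|_{L^\infty(S_s)}+\|\nabla\psi\|_{L^\infty(S_s)}\le C_{s,s'}\int_{S_{s'}}|\psi|\quad\text{for every convex }\psi.
\end{equation}

\begin{lemma}\label{lem:har}
In the normalized setting, for each $\rho>0$ there are $\varepsilon>0$, $\sigma\in(0,\rho)$, and $C$, depending also on $\rho$, with the following property. Let $B_\rho(y)\subset S_{7/8}$, and let $v\in C(\overline{B_\rho(y)})$ be convex with $\M v=\M\varphi$ and $|v-\varphi|\le\varepsilon$ in $B_\rho(y)$. Then
\begin{equation}\label{eq:lmp}
\sup_{B_\sigma(y)}|v-\varphi|\le C\int_{B_\rho(y)}|v-\varphi|.
\end{equation}
If moreover $v-\varphi$ does not change sign in $B_\rho(y)$, then
\begin{equation}\label{eq:har}
\sup_{B_\sigma(y)}|v-\varphi|\le C\inf_{B_\sigma(y)}|v-\varphi|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be the tangent plane of $\varphi$ at $y$. Set $\varepsilon=\rho^\beta/(4N)$ and $r=\varepsilon/(2N)$. By \eqref{eq:sc}, $\varphi-\ell\ge4\varepsilon$ on $\partial B_\rho(y)$ and $\varphi-\ell<\varepsilon$ in $B_r(y)$. Hence, for both $\psi=\varphi$ and $\psi=v$,
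\begin{equation}\label{eq:O}
B_r(y)\subset O_\psi:=\{z\in B_\rho(y):\psi(z)<\ell(z)+2\varepsilon\}\subset\subset B_\rho(y).
\end{equation}
Let $f_j$ be smooth functions with $\lambda\le f_j\le\Lambda$ which converge in $L^1(B_\rho(y))$ to the density of $\M\varphi$. For each of the two functions $\psi$, solve
$$
\det D^2\psi_j=f_j\ \text{ in }O_\psi,\qquad\psi_j=\ell+2\varepsilon\ \text{ on }\partial O_\psi.
$$
By \eqref{eq:amp} and uniqueness, $\psi_j\to\psi$ uniformly. By (C), $\varphi_j$ and $v_j$ are smooth and satisfy \eqref{eq:sc} in $\overline{B_{r/2}(y)}$ with controlled constants.

Since $\det D^2v_j=\det D^2\varphi_j$ in this ball, the arithmetic-geometric mean inequality gives
$$
L_{\varphi_j}(v_j-\varphi_j)\ge0\ge L_{v_j}(v_j-\varphi_j).
$$
So each of the functions $\pm(v_j-\varphi_j)$ is a subsolution for one of these operators and a supersolution for the other.

We use Lemma \ref{lem:lin} in $B_{r/2}(y)$ and take $\sigma=r/16$. Part (i) and H\"older's inequality give \eqref{eq:lmp} in the limit $j\to\infty$. If $\pm(v-\varphi)\ge0$, then $\pm(v_j-\varphi_j)+c_j\ge0$ for some constants $c_j\to0$. Parts (i) and (ii), applied to this function, give \eqref{eq:har} in the limit.
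\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Write $w=v-\varphi$. It suffices to find $C$ and $\theta,\kappa\in(0,1)$ such that, at every height $t$ for which the assumptions hold,
\begin{equation}\label{eq:two}
\sup_{S_{t/4}}|w|\le C\fint_{S_t}|w|,\qquad\osc_{S_{\theta t}}w\le\kappa\osc_{S_t}w.
\end{equation}
Indeed, we can then iterate the second inequality from the height $t/4$, and apply the first one to $w-c$. We work in the normalized setting. Fix a controlled $\rho>0$ with $\rho\le\dist(S_{1/4},\partial S_{1/2})$, and take $\varepsilon,\sigma$ from Lemma \ref{lem:har}.

{\em Step 1: The supremum bound.} Let $J=\int_{S_1}|w|$. Applying \eqref{eq:cvx} to $v$ and to $\varphi$, we get
\begin{equation}\label{eq:lip}
\|w\|_{L^\infty(S_{3/4})}+\|\nabla w\|_{L^\infty(S_{3/4})}\le C(1+J).
\end{equation}
By this Lipschitz bound, there is a controlled $\delta>0$ such that $J\le\delta$ implies $|w|\le\varepsilon$ in $S_{1/2}$. In that case we apply \eqref{eq:lmp} at each $y\in S_{1/4}$. If $J>\delta$, the first inequality in \eqref{eq:two} follows directly from \eqref{eq:lip}.

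{\em Step 2: The decay of the oscillation.} Adding a constant to $v$, we may assume $\inf_{S_1}w=0$. Let $\omega=\sup_{S_1}w$. If $\omega\le\varepsilon$, then \eqref{eq:har} at $y=x$ gives $\osc_{B_\sigma(x)}w\le(1-C^{-1})\omega$, and $S_\theta\subset B_\sigma(x)$ for small $\theta$. If $\omega>\varepsilon$, then \eqref{eq:lip} gives
$$
\osc_{S_\theta}w\le C(1+\varepsilon^{-1})\theta^{1/\beta}\omega\le\omega/2
$$
for small $\theta$. This proves the second inequality in \eqref{eq:two}.
\end{proof}

\section{Interior pointwise estimates}\label{sec:pt}

Let $u$ be as in Theorem \ref{thm:pt}. We write
$$
h=u-\varphi,\qquad h_t=\fint_{S_t}h,\qquad E(t)=\fint_{S_t}|h-h_t|,\qquad G(t)=t^{1-\frac n2}|\mu|(S_t).
$$

\begin{proposition}\label{prop:decay}
For $t\le R/2$ and $\theta\in(0,1/4]$,
$$
E(\theta t)\le C\theta^\gamma E(t)+C\theta^{-n/2}G(t).
$$
\end{proposition}

\begin{proof}
By (C), $\varphi$ is strictly convex in $S_R$, so $S_t$ is a strictly convex domain. Let $v$ solve $\M v=\M\varphi$ in $S_t$ with $v=u$ on $\partial S_t$. We apply Corollary \ref{cor:L1} with $v$ in place of $\varphi$. By \eqref{eq:vol},
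$$
\fint_{S_t}|u-v|\le CG(t).
$$
Using Theorem \ref{thm:osc} and \eqref{eq:vol}, we conclude that
\begin{align*}
E(\theta t)&\le2\osc_{S_{\theta t}}(v-\varphi)+2\fint_{S_{\theta t}}|u-v|\\
&\le C\theta^\gamma\big(E(t)+CG(t)\big)+C\theta^{-n/2}G(t).\qedhere
\end{align*}
\end{proof}

The lower bound rests on the following growth estimate.

\begin{lemma}\label{lem:growth}
Under either of the sign assumptions in Theorem \ref{thm:pt}, there is a constant $c_1>0$ such that for $t\le R$,
$$
\inf_{S_{t/4}}|h|-\inf_{S_t}|h|\ge c_1\min\big\{t,\ t^{1-\frac n2}|\mu|(S_{t/4})\big\}.
$$
\end{lemma}

\begin{proof}
We work in the normalized setting and assume $|\mu|(S_{1/4})>0$. The set $\mathcal A=\overline{S_{3/4}}\setminus S_{1/2}$ is connected, since $n\ge2$. Fix a controlled $\rho>0$ such that $B_\rho(y)\subset S_{7/8}\setminus S_{1/4}$ for all $y\in\mathcal A$. Take $\varepsilon\le1$ and $\sigma$ from Lemma \ref{lem:har}.

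Let $b=\min\{\delta,|\mu|(S_{1/4})\}$, where $\delta>0$ is chosen below. Let $\mu'$ be the positive multiple of $\mu|_{S_{1/4}}$ with total variation $b$. It lies between $0$ and $\mu$, so $\M\varphi+\mu'\ge0$. Solve
$$
\M v=\M\varphi+\mu'\ \text{ in }S_1,\qquad v=\varphi\ \text{ on }\partial S_1,
$$
and set $w=|v-\varphi|$ and $i=\inf_{S_1}|h|$.

The comparison principle gives $u+i\le v\le\varphi$ in the first sign case and $\varphi\le v\le u-i$ in the second. Using it once more in $S_{1/2}$, we find in both cases that
\begin{equation}\label{eq:minp}
\inf_{S_{1/4}}|h|-i\ge\inf_{S_{1/2}}w\ge\inf_{\partial S_{1/2}}w.
\end{equation}
By \eqref{eq:alex}, a controlled choice of $\delta$ ensures $w\le\varepsilon$. We cover $\mathcal A$ by a controlled number of balls $B_\sigma(y)$ with $y\in\mathcal A$. Since $\mathcal A$ is connected, \eqref{eq:har} gives
\begin{equation}\label{eq:ann}
\sup_{\mathcal A}w\le C\inf_{\mathcal A}w.
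\end{equation}

Choose $\eta\in C_c^\infty(S_{3/4})$ with $\eta=1$ in $S_{1/2}$ and $|D^2\eta|\le C$. Let $v_j,\varphi_j$ be mollifications of $v,\varphi$, and let $A_j$ be the corresponding matrix in \eqref{eq:A}. Integrating by parts twice,
$$
\int\eta\,d(\M v_j-\M\varphi_j)=\int_{\mathcal A}(v_j-\varphi_j)\tr(A_jD^2\eta).
$$
By \eqref{eq:trace} and \eqref{eq:cvx}, $\int_{S_{3/4}}\tr A_j\le C$. In the limit we obtain
$$
b=\Big|\int\eta\,d\mu'\Big|\le C\sup_{\mathcal A}w.
$$
Together with \eqref{eq:minp} and \eqref{eq:ann}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pt}]
{\em Step 1: The upper bound.} Fix $\theta\le1/4$ with $C\theta^\gamma\le1/2$ in Proposition \ref{prop:decay}, and put $t_j=\theta^jR/2$. Given $t\in(0,R]$, let $m\ge0$ be the first index with $t_m\le t$. Summing the inequalities $E(t_{j+1})\le\frac12E(t_j)+CG(t_j)$, we get
$$
\sum_{j=0}^mE(t_j)\le2E(t_0)+C\sum_{j<m}G(t_j)\le C\fint_{S_R}|h|+C\int_t^R\frac{|\mu|(S_s)}{s^{n/2}}\,ds.
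$$
In the last step we bounded $G(t_j)$ by a multiple of the integral over $(t_j,2t_j)$.

By \eqref{eq:vol}, $|h_{t_{j+1}}-h_{t_j}|\le CE(t_j)$. Hence $\fint_{S_{t_m}}|h|\le|h_{t_m}|+E(t_m)$ obeys the same bound as the sum above. Finally, \eqref{eq:cvx} for $u$ in the normalized section $S_{t_m}$ gives
$$
|h(x)|=|u(x)|\le C\fint_{S_{t_m}}|u|\le Ct+C\fint_{S_{t_m}}|h|.
$$
Taking the infimum over $t$ proves \eqref{eq:upper}.

{\em Step 2: The lower bound.} If $|h(x)|\ge c_1R/4$, then \eqref{eq:lower} holds because $\PP^{R/4}(|\mu|)\le R/4$. Otherwise take any $t$ with $|h(x)|/c_1<t\le R/4$.

Let $s_j=4^{-j}R$ and $i_j=\inf_{S_{s_j}}|h|$, so that $0\le i_0\le i_1\le\dots\le|h(x)|$. If $s_j\ge t$, then $i_{j+1}-i_j<c_1s_j$. For these $j$, Lemma \ref{lem:growth} gives
$$
i_{j+1}-i_j\ge c_1s_j^{1-\frac n2}|\mu|(S_{s_{j+1}})\ge c\int_{s_{j+2}}^{s_{j+1}}\frac{|\mu|(S_s)}{s^{n/2}}\,ds.
$$
Summing, we obtain $\int_t^{R/4}|\mu|(S_s)s^{-n/2}ds\le C|h(x)|$. Thus $\PP^{R/4}(|\mu|)(x)\le t+C|h(x)|$. We conclude by letting $t$ decrease to $|h(x)|/c_1$.
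\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entire}]
By \eqref{eq:r}, applied in large balls, every section of $\varphi$ has finite volume. Being open and convex, it is bounded. Note that $\PP^\infty(\mu)(x)$ is finite exactly when $\int_1^\infty\mu(S_s(x))s^{-n/2}ds$ is finite.

Let $u\le\varphi$ be an entire solution. Fix $x$, and take $H>C(\varphi-u)(x)$ with $C$ from \eqref{eq:lower}. Then $\PP^R(\mu)(x)<H$ for all finite $R$. This implies $\int_H^R\mu(S_s(x))s^{-n/2}ds\le H$ for all $R>H$, and hence $\PP^\infty(\mu)(x)\le2H$. The necessity of the condition and the lower bound follow.

Conversely, suppose $\PP^\infty(\mu)(x)<\infty$ at some point $x$. Let $u_R$ solve \eqref{eq:u} in $S_R(x)$ with boundary values $\varphi$. By comparison, $u_R\le\varphi$ and $u_R$ decreases with $R$. By \eqref{eq:upper} and \eqref{eq:L1},
$$
(\varphi-u_R)(x)\le C\,\PP^\infty(\mu)(x)+CR^{1-\frac n2}\mu(S_R(x)).
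$$
The last term is at most $C\int_R^{2R}\mu(S_s(x))s^{-n/2}ds$, which tends to zero.

The convex functions $u_R$ are locally bounded above and are bounded at $x$. So they converge locally uniformly to an entire solution $u\le\varphi$ with $(\varphi-u)(x)\le C\,\PP^\infty(\mu)(x)$. Every entire solution below $\varphi$ lies below each $u_R$. Therefore $u$ is the largest one, and it does not depend on $x$. By the previous paragraph, $\PP^\infty(\mu)$ is then finite everywhere, so the upper bound holds at every point.
\end{proof}

\section{Interior gradient estimate}\label{sec:grad}

Here constants depend only on $n,K,\alpha$. The excess is now measured modulo affine functions. Since convex solutions with smooth right-hand side can be singular, we use its decay only while it is small, and stop the iteration afterwards.

\begin{lemma}\label{lem:C2}
Let $\varphi$ satisfy the assumptions of Theorem \ref{thm:grad} in $B_1$. There are $\delta_0,\sigma_0>0$ and $C$ with the following property. If $v$ is convex, $\M v=\M\varphi$ in $B_1$, and $J=\int_{B_1}|v-\varphi|\le\delta_0$, then
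$$
\sup_{B_{\sigma_0}}|D^2(v-\varphi)|\le CJ.
$$
\end{lemma}

\begin{proof}
We may assume $\varphi(0)=0$ and $\nabla\varphi(0)=0$. By convexity, $v-\varphi$ is Lipschitz in $B_{3/4}$ with constant $C(1+J)$. So $\sup_{B_{1/2}}|v-\varphi|$ is as small as we wish if $\delta_0$ is small. As in \eqref{eq:O}, a sublevel set $O_v$ of $v$ then satisfies $B_r\subset O_v\subset\subset B_{1/2}$ with a controlled $r>0$.

By (C), $\|D^2v\|_{C^\alpha(B_{r/2})}\le C$. Hence the matrix $A$ in \eqref{eq:A}, formed with $v$ and $\varphi$, is uniformly elliptic and bounded in $C^\alpha(B_{r/2})$. Since $\tr(AD^2(v-\varphi))=0$, the interior Schauder estimate gives the assertion with $\sigma_0=r/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
We may assume $x=0$, $\varphi(0)=0$, and $\nabla\varphi(0)=0$. Let $h=u-\varphi$ and $r_j=\theta^jR/2$, where $\theta\le\min\{\sigma_0,1/4\}$ is chosen below. Let $\ell_j$ be a best affine approximation of $h$ in $L^1(B_{r_j})$, and set
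$$
F_j=\frac1{r_j}\fint_{B_{r_j}}|h-\ell_j|,\qquad g_j=\frac{|\mu|(B_{r_j})}{r_j^{n-1}}.
$$

{\em Step 1: Decay of a small excess.} We claim that for suitable $\theta,\delta>0$,
\begin{equation}\label{eq:F}
F_j+g_j\le\delta r_j\quad\Longrightarrow\quad F_{j+1}\le\tfrac12F_j+Cg_j.
\end{equation}
Let $\tilde u(y)=r_j^{-2}(u-\ell_j)(r_jy)$ and $\tilde\varphi(y)=r_j^{-2}\varphi(r_jy)$. Then $\tilde\varphi$ satisfies the assumptions of Lemma \ref{lem:C2}. Solve $\M v=\M\tilde\varphi$ in $B_1$ with $v=\tilde u$ on $\partial B_1$. By Corollary \ref{cor:L1},
$$
\int_{B_1}|\tilde u-v|\le\frac{Cg_j}{r_j},\qquad\int_{B_1}|v-\tilde\varphi|\le\frac{C(F_j+g_j)}{r_j}\le C\delta.
$$
For small $\delta$, Lemma \ref{lem:C2} applies. Approximating $v-\tilde\varphi$ by its first order Taylor polynomial and scaling back, we get
$$
F_{j+1}\le C\theta(F_j+g_j)+C\theta^{-n-1}g_j.
$$
Choosing $C\theta\le1/2$ proves \eqref{eq:F}.

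{\em Step 2: Stopping the iteration.} Fix $r\in(0,R]$ and put
$$
Q=\frac1R\fint_{B_R}|h|+\int_r^R\frac{|\mu|(B_s)}{s^n}\,ds.
$$
Then $F_0+|\nabla\ell_0|+\sum_{j:\,r_j>r}g_j\le CQ$. Let $m\ge0$ be the first index such that $r_m\le r$ or $F_m+g_m>\delta r_m$. Summing \eqref{eq:F} over $j<m$ gives $\sum_{j=0}^mF_j\le CQ$.

If $r_m>r$, then $r_m\le\delta^{-1}(F_m+g_m)\le CQ$. So in either case $r_m\le r+CQ$. Since $|\nabla\ell_{j+1}-\nabla\ell_j|\le C(F_j+F_{j+1})$, we also have $|\nabla\ell_m|\le CQ$.

Finally, $\xi-\nabla\ell_m$ is a subgradient at the origin of the convex function $u-\ell_m$. Therefore
$$
|\xi-\nabla\ell_m|\le\frac C{r_m}\fint_{B_{r_m}}|u-\ell_m|\le C(F_m+r_m).
$$
It follows that $|\xi|\le C(r+Q)$. Taking the infimum over $r$ gives \eqref{eq:grad}.
\end{proof}

\section{Global estimates}\label{sec:glob}

Dividing $u$ and $\varphi$ by $\lambda^{1/n}$, we assume in this section that $\lambda=1$. We use the notation $h$, $V$, and $b=|\mu|(\Omega)$ of Lemma \ref{lem:level}. That lemma bounds $V$ from above, and the next one bounds it from below.

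\begin{lemma}\label{lem:sup}
If $M=\max_{\overline\Omega}h>0$, then
\begin{equation}\label{eq:sup}
M^{n/2}\le C(n)\big(V(M/2)+b\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\Omega$ satisfy $h(z)=M$.

{\em Case 1: $h=\varphi-u$.} Apply Lemma \ref{lem:P} with $\psi=\varphi$, $D=\Omega$, $t=M/2$, and $g=h$. For $p\in P$, the function $u(y)-p\cdot y$ attains its minimum at a point of $\{h\ge M/2\}$. Thus $P\subset\partial u(\{h\ge M/2\})$, and
$$
cM^{n/2}\le|P|\le\M u(\{h\ge M/2\})\le V(M/2)+b.
$$

{\em Case 2: $h=u-\varphi$.} Let $\ell$ be a supporting affine function of $u$ at $z$. The convex open set $D=\{y\in\Omega:\ell(y)-\varphi(y)>M/2\}$ is contained in $\{h\ge M/2\}$, so $D\subset\subset\Omega$. The function $\varphi-\ell+M/2$ vanishes on $\partial D$ and equals $-M/2$ at $z$. By \eqref{eq:amp} and $\M\varphi\ge1$,
$$
M^n\le C|D|\,\M\varphi(D)\le C\,\M\varphi(D)^2\le CV(M/2)^2.\qedhere
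$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We argue for each of the two choices of $h$, and may assume $M=\max h>0$.

Let $n\ge3$. Since $|\{h\ge k\}|\le V(k)$, the estimate \eqref{eq:weak} follows from \eqref{eq:V2}. By \eqref{eq:V2} and \eqref{eq:sup},
$$
M^{n/2}\le C(b/M)^{\frac n{n-2}}+Cb.
$$
Whichever term on the right is larger, we obtain $M\le Cb^{2/n}$. This proves \eqref{eq:glob3}.

Let $n=2$. By \eqref{eq:V1}, $V(b)\le C|\Omega|$. Since $\Theta_\Omega(V)\le V$, \eqref{eq:level} gives $V(k+C_2b)\le V(k)/2$ with an absolute constant $C_2$. Hence
$$
V(k)\le C|\Omega|e^{-ck/b}\quad\text{for }k\ge b.
$$
If $M\ge C_3b\log(2+|\Omega|/b)$ with a large absolute constant $C_3$, then $V(M/2)\le Cb$, and \eqref{eq:sup} gives $M\le Cb$. In either case \eqref{eq:glob2} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lq}]
Let $\delta=\frac2n-\frac1q>0$ and $k_0=|\Omega|^\delta\|f\|_{L^q(\Omega)}$. Since $b\le|\Omega|^{1-1/q}\|f\|_{L^q(\Omega)}$, \eqref{eq:V1} gives $V(k_0)\le C|\Omega|$. By H\"older's inequality and $|\{h>k\}|\le V(k)$, \eqref{eq:level} implies
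$$
(l-k)V(l)\le C\|f\|_{L^q(\Omega)}V(k)^{1+\delta}\quad\text{for }l>k\ge k_0.
$$
Let $k_j=k_0+d(1-2^{-j})$, where $d=C_4k_0$ and $C_4=C_4(n,q)$ is large. Induction gives $V(k_j)\le2^{-j/\delta}V(k_0)$, so $V(k_0+d)=0$. Since $h$ is continuous and $\M\varphi\ge1$, we conclude that $h\le k_0+d\le Ck_0$ for both choices of $h$.
\end{proof}

\end{document}
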